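\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmc}{Theorem-construction}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\CP}{\mathcal P}
\newcommand{\CG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\head}[1]{\bigskip\centerline{\bf #1}\medskip}
\newcommand{\pt}[1]{\medskip{\bf #1.}\ }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf TOPOLOGICAL $\ve$-FACTORS VIA VERDIER DUALITY}

\head{Introduction}

\pt{0.1} The Dubson--Kashiwara formula reads the Euler characteristic of a constructible complex $F$ off a cycle that lives on the micro-support $SS(F)$. Beilinson \cite{B} proved the same for the point $[R\Gamma(X,F)]$ of the $K$-theory spectrum, and hence for the line $\det R\Gamma(X,F)$. This note gives a short proof of his theorem.

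Let $X$ be a compact real analytic manifold with cotangent bundle $\pi:T^*X\to X$. Fix an associative ring $R$ (or a DG algebra, or a small DG category) and an essentially small full triangulated subcategory $\CP\subset D(R)$. No boundedness is assumed. Let $\CP(X)$ be the category of complexes of sheaves of $R$-modules with stalks in $\CP$ whose cohomology sheaves are constant on the parts of a finite subanalytic partition. Put $K:=K(\CP)$ and $K(X):=K(\CP(X))$; global sections define $R\Gamma:K(X)\to K$. For any subset $S\subset T^*X$ put
\begin{gather*}
\CP_S:=\{F\in\CP(X): SS(F)\cap S=\emptyset\},\\
K^\dagger(S):=K(\CP_S),\qquad K^\mu(S):=\Cone(K^\dagger(S)\to K(X)).
\end{gather*}
Thus $K^\mu(\emptyset)=0$ and $K^\mu(T^*X)=K(X)$. Let $\omega$ be the dualizing sheaf of $X$ with coefficients in $K$. Its global sections form the homology spectrum $C(X,K)$, which has a trace $\tr:C(X,K)\to K$.

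\begin{thm}[\cite{B} 4.1, 4.2]
There is a canonical morphism of presheaves of spectra on $T^*X$
$$\ve^\mu:K^\mu\to\pi^*\omega .$$
Its value $\ve:K(X)\to C(X,K)$ on $T^*X$ comes with a canonical homotopy $\tr\circ\ve\simeq R\Gamma$. The map $\ve$ is the one defined in \cite{B} 4.1.
\end{thm}

The two results announced in \cite{B} 0.1 follow (see 4.2, 4.3):

(a) If a continuous 1-form $\nu$ avoids $SS(F)$ outside a finite disjoint union of closed sets $Y_\alpha$, then $[R\Gamma(X,F)]=\sum\ve_{\nu Y_\alpha}(F)$. Each summand depends only on the germs of $F$ and $\nu$ along $Y_\alpha$.

(b) Every $F$ has a $K$-valued cycle supported on $SS(F)$ whose intersection with the zero section is $[R\Gamma(X,F)]$. Over a field it lifts the characteristic cycle.

{\it Idea of the proof.} Replace $T^*X$ by $X\times B$, where $B$ is a large enough finite-dimensional space of functions on $X$, and let $q:X\times B\to B$ be the projection. The sheaf $\pi^*\omega$ becomes $q^!K_B$. By Verdier duality, to give $\ve^\mu$ is to give a morphism from the direct image of $K^\mu$ to the constant sheaf $K_B$. A Mayer--Vietoris property shows that the stalk of this direct image at $f\in B$ is $K^\mu(df(X))$. By Morse theory, $R\Gamma$ vanishes on $\CP_{df(X)}$. So the required morphism is $R\Gamma$ itself, and there is nothing to glue.

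{\it Example.} Let $f$ be the height function on a circle, and $\CP$ the perfect complexes over a field. Then $\pi_0K^\mu(df(X))$ is the group of constructible functions modulo the half-open arcs on which $a<f\le b$. The class of a function is given by its germs at the two extrema and its jumps from below at the other points. These are local data, and the Euler characteristic is a sum over them.

{\it Remarks.} (i) The proof characterizes $\ve^\mu$: it is the unique morphism that satisfies the index formula in the family $B$ (see 3.3).

(ii) We do not compare our null-homotopy of $K^\dagger\to\pi^*\omega$ with the particular one built in \cite{B} 4.3--4.6. The comparison with the Morse filtration in \cite{B} 3.8 is not part of the theorem, and we treat it only to the extent needed for (b).

\pt{0.2} As far as I know, \cite{B} contains the only earlier proof. It develops a theory of lenses attached to fields of cones, and shows that partitions into lenses form directed sets. It then assembles the resulting local null-homotopies by homotopy limits over the nerve of an auxiliary site. Here all this is replaced by one lemma (2.2), one Mayer--Vietoris square (3.2) and one adjunction (3.3). No result of \cite{B} is used. The outside inputs are the general facts listed in \S1 and the non-characteristic deformation lemma.

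The idea of applying additivity to half-open pieces of $X$ is Beilinson's, and the boxes of 3.2 play the role of his lenses. For bounded complexes the lemma in 2.2 is a case of \cite{KS} 5.4.14. That a characteristic cycle is determined by the Morse theory of linear functions goes back to Fu's uniqueness theorem for normal cycles (\cite{F}, see also \cite{N}). Families of functions are also the main tool in Laumon's product formula \cite{La} and in Abe's homotopical construction of \'etale characteristic cycles \cite{A}; the micro-localization step of the latter follows \cite{B}. Dwyer, Weiss and Williams \cite{DWW} use excision to lift Euler characteristics to homology with coefficients in $K$-theory. Checking descent on compact subsets is the method of Efimov's computation of the $K$-theory of all sheaves on a space \cite{E}. For de Rham analogues of (a), see \cite{P} and \cite{G}.

\pt{0.3} {\it The contents.} \S1 lists the facts we quote. \S2 is the Morse theory, and \S3 constructs $\ve^\mu$. In \S4 we match our formulation with that of \cite{B} and deduce (a) and (b).

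{\it Notation:} Triangulated categories are regarded as stable $\infty$-categories, and limits and colimits are homotopy ones. For a locally closed $Z$, we write $F_Z$ for the extension by zero of $F|_Z$, and $R\Gamma_ZF$ for the sheaf of sections with support in $Z$ (the direct image of $F|_Z$ if $Z$ is open). By subanalytic triangulation (\cite{KS} 8.2), $R\Gamma(X,\cdot)$ sends $\CP(X)$ to $\CP$, and $F\mapsto F_Z$ preserves $\CP(X)$ when $Z$ is subanalytic.

\head{1. Standard facts about spectra}

\pt{1.1} We use two properties of $K$-theory (see \cite{W} \S1, \cite{BGT}).

(i) It commutes with filtered colimits of stable categories.

(ii) {\it Additivity.} An exact triangle $\phi'\to\phi\to\phi''$ of exact functors gives a homotopy $K(\phi)\simeq K(\phi')+K(\phi'')$. The homotopy is natural, so the same holds for triangles of morphisms between two diagrams of categories.

\pt{1.2} The next facts are part of the formalism of sheaves of spectra on locally compact spaces; see \cite{HTT} 7.2--7.3, \cite{HA} 5.5.5, and \cite{V} \S\S3, 5, 6. Let $B$ be a finite-dimensional real vector space, with projections $q:X\times B\to B$ and $\pr:X\times B\to X$.

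(i) On a manifold, a morphism of sheaves that is an equivalence on stalks is an equivalence.

(ii) {\it Descent on compact sets.} Let $L$ be a contravariant functor from subsets of $X$ to spectra, with $L(\emptyset)=0$. Suppose that for closed $A$ one has $L(A)=\colim L(U)$, over the open $U\supset A$. Suppose also that for closed $A_1,A_2$ the square
$$\begin{matrix} L(A_1\cup A_2)&\to&L(A_1)\\ \downarrow&&\downarrow\\ L(A_2)&\to&L(A_1\cap A_2)\end{matrix}$$
is cartesian. Then sheafifying the presheaf $U\mapsto L(U)$ does not change its global sections. Indeed, by \cite{HTT} 7.3.4.9, the limit of $L(A)$ over the closed $A\subset U$ is a sheaf in $U$, with global sections $L(X)$ and stalks $L(\{x\})$. By (i) it is the sheafification.

(iii) {\it Proper base change.} For a sheaf $M$ on $X\times B$ and $f\in B$ one has $(q_*M)_f=\Gamma(X,M|_{X\times\{f\}})$.

(iv) {\it Verdier duality.} The sheaf $\omega$ is the $!$-pull-back of $K$ from a point. It is locally constant, $\Gamma_c(U,\omega)$ is the homology spectrum $C(U,K)$, and $\omega$ is the sheafification of $U\mapsto C(X,X\sm U;K)$. The sheaf $q_*\pr^*\omega$ is constant with fiber $C(X,K)$, so we have $\tr:q_*\pr^*\omega\to K_B$. This trace identifies $\pr^*\omega$ with $q^!K_B$; that is, for every sheaf $M$,
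$$\Map(M,\pr^*\omega)\iso\Map(q_*M,K_B).$$

(v) {\it Homotopy invariance.} If $\rho$ is the projection of a vector bundle, then $\mathrm{id}\iso\rho_*\rho^*$.

\head{2. Cutting a complex along a level set}

\pt{2.1} Let $F$ be any complex of sheaves on $X$. By definition, an open set $E\subset T^*X$ misses $SS(F)$ if and only if $(R\Gamma_{\varphi\ge0}F)_x=0$ for every $x$ and every $C^1$-function $\varphi$ near $x$ with $\varphi(x)=0$ and $d\varphi_x\in E$. The set $SS(F)$ is closed. Its projection to $X$ and its intersection with the zero section both equal the support of $F$. The micro-support of a term of an exact triangle lies in the union of those of the other two.

Recall the non-characteristic deformation lemma (\cite{KS} 2.7.2; for unbounded complexes and general coefficients, \cite{RS}, Theorems 2.3 and 4.1). Let $U_t$, $t\in\mathbb R$, be open subsets of a Hausdorff space $O$, with $U_t=\bigcup_{s<t}U_s$ and all $U_t\sm U_s$ relatively compact. Suppose that $(R\Gamma_{O\sm U_t}F)_y=0$ whenever $s\le t$ and $y\in\bigcap_{u>s}\overline{U_u\sm U_s}$. Then all the restriction maps $R\Gamma(U_t,F)\to R\Gamma(U_s,F)$ are isomorphisms.

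We need one case. Let $h$ and $\chi$ be $C^1$-functions on an open $O\subset X$, where $\chi\ge0$ has compact support. Suppose that $d(h-t\chi)_y\notin SS(F)$ whenever $t\in[0,1]$ and $h(y)=t\chi(y)$. Then
\begin{equation}
R\Gamma(\{h<\chi\},F)\iso R\Gamma(\{h<0\},F).\tag{2.1.1}
\end{equation}
To see this, take $U_t=\{h<t\chi\}$ for $t\in[0,1]$, and keep the family constant outside this interval. A point $y$ as in the lemma has $h(y)=s\chi(y)$, so either $y\in U_t$ or $h(y)=t\chi(y)$. In both cases the stalk vanishes.

For a $C^1$-function $f$ on $X$, take $h=f-\min f$ and let $\chi$ be a large constant. We get
\begin{equation}
SS(F)\cap df(X)=\emptyset\ \Longrightarrow\ R\Gamma(X,F)=0.\tag{2.1.2}
\end{equation}

\pt{2.2} Let $g$ be a $C^1$-function on $X$, and $c\in\mathbb R$.

\begin{lem}
If a convex subset of $T^*_xX$ contains $dg_x$ and misses $SS(F)$, then it misses $SS(F_{g\le c})$ and $SS(F_{g>c})$.
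\end{lem}

\begin{proof}
We may assume $c=0$. By the triangle $F_{g>0}\to F\to F_{g\le0}$, it is enough to treat $G:=F_{g\le0}$. The covectors $\eta\in T_x^*X$, $x\in X$, for which the segment $[\eta,dg_x]$ misses $SS(F)$ form an open set $E$. We must show that $(R\Gamma_{\varphi\ge0}G)_x=0$ if $\varphi(x)=0$ and $d\varphi_x\in E$. If $g(x)\ne0$, then $G$ equals $F$ or $0$ near $x$, and this is clear.

Suppose $g(x)=0$. We work on a neighborhood $O$ of $x$ on which $d\varphi$ takes values in $E$. There $dg$ avoids $SS(F)$, so $G\iso R\Gamma_{g<0}F$. Put $h:=\max(\varphi,g)$. Then $G_x=F_x$ and $R\Gamma_{\varphi<0}G=R\Gamma_{h<0}F$, so the stalk in question is that of $H:=R\Gamma_{h\ge0}F$.

The $C^1$-functions $h_n:=\frac1n\log(e^{n\varphi}+e^{ng})$ decrease to $h$, and $dh_n\in[d\varphi,dg]$ at each point. Take a $C^1$-function $\chi\ge0$ with compact support in $O$ and $\chi(x)>0$. After multiplying $\chi$ by a small constant, the segments $[d\varphi,dg]-t\,d\chi$, $t\in[0,1]$, miss $SS(F)$. So (2.1.1) holds for every $h_n$. Passing to the limit over $n$, we see that it holds for $h$. This means that $R\Gamma(\{0\le h<\chi\},H)=0$. As the support of $\chi$ shrinks, the sets $\{0\le h<\chi\}$ form a base of neighborhoods of $x$ in $\{h\ge0\}$. Hence $H_x=0$.
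\end{proof}

\head{3. The construction of $\ve^\mu$}

\pt{3.1} Let $B$ be a finite-dimensional vector space of $C^1$-functions on $X$ with subanalytic graphs. Call $B$ {\it ample} if it separates points and the map
$$\rho:X\times B\to T^*X,\qquad (x,f)\mapsto df_x,$$
is surjective. Ample spaces exist. Cover $X$ by finitely many balls $|t|<1$, where the analytic coordinates $t=(t_1,\dots,t_n)$ are defined near the closed ball. For each ball take $b:=\max(0,1-|t|^2)^2$ and $bt_1,\dots,bt_n$, extended by zero. The span of these functions is ample. A sum of two ample spaces is ample. Fix an ample $B$.

Let $\sigma:T\to T^*X$ be a continuous map and $S\subset T$ any subset. Since $\sigma^{-1}SS(F)$ is closed, 1.1(i) gives
\begin{equation}
K^\mu(\sigma(S))=\colim_{W\supset S\ \mathrm{open}}K^\mu(\sigma(W)).\tag{3.1.1}
\end{equation}

\pt{3.2} The next proof is the usual partition of unity argument, with additivity supplying the partition of unity.

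\begin{prop}
For every $f\in B$, the functor $A\mapsto K^\mu(df(A))$ satisfies the conditions of 1.2(ii).
\end{prop}

\begin{proof}
By (3.1.1), only the square needs checking. Put $A_\cup:=A_1\cup A_2$ and $A_\cap:=A_1\cap A_2$, and let $\iota$ run through the symbols $\cup,1,2,\cap$. For a square $Q=(Q_\iota)$ of stable subcategories of $\CP(X)$, let $\tau(Q)$ be the total cone of the square of $K$-spectra. We must show that $\tau(Q)=0$ for $Q_\iota:=\CP_{df(A_\iota)}$.

For $i=1,2$, the subsquare $Q^{(i)}_\iota:=\CP_{df(A_\iota\cup A_i)}$ has two parallel identity arrows. So $\tau(Q^{(i)})=0$.

Choose a metric on $X$ and a norm on $B$. For $\delta>0$, let $\Omega^\delta\subset B$ be the closed $\delta$-ball around $f$. Let $A_1^\delta,A_2^\delta$ be the closed $\delta$-neighborhoods of $A_1,A_2$, and $A^\delta_\cup,A^\delta_\cap$ their union and intersection. Put
$$Q^\delta_\iota:=\CP_{\rho(A^\delta_\iota\times\Omega^\delta)}.$$
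The compact sets $A^\delta_\iota\times\Omega^\delta$ decrease to $A_\iota\times\{f\}$ as $\delta\to0$. So $Q$ is the increasing union of the $Q^\delta$, and $\tau(Q)=\colim\tau(Q^\delta)$. It suffices to show that each map $\tau(Q^\delta)\to\tau(Q)$ is null.

Pick $g_1,\dots,g_m\in\Omega^\delta$ that span $B$. They embed the compact space $X$ in $\mathbb R^m$. So for small $\theta>0$ the boxes
$$Z=\{k_j\theta<g_j\le(k_j+1)\theta\ \text{ for all } j\},\qquad (k_j)\in\mathbb Z^m,$$
partition $X$ into finitely many pieces of diameter at most $\delta$. Each set $\rho(\{x\}\times\Omega^\delta)$ is convex and contains all the $(dg_j)_x$. Hence, by 2.2, the functors $F\mapsto F_{g_j\le c}$ and $F\mapsto F_{g_j>c}$ preserve $Q^\delta$. Applying the triangles $F_{g_j>c}\to F\to F_{g_j\le c}$ repeatedly, we write the inclusion $Q^\delta\to Q$ as an iterated extension of the functors $F\mapsto F_Z$. By additivity, it remains to show that each of these factors through $Q^{(1)}$ or $Q^{(2)}$.

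For each $Z$ there is an $i$ with $\bar Z\cap A_i\subset A^\delta_\cap$. Indeed, if $\bar Z$ misses $A_1$, take $i=1$; otherwise $\bar Z\subset A_1^\delta$, and we take $i=2$. Now let $F\in Q^\delta_\iota$. Then $SS(F_Z)$ lies over $\bar Z$ and misses $df(A^\delta_\iota)$. Since $\bar Z\cap A_i\subset A^\delta_\cap\subset A^\delta_\iota$, it also misses $df(A_i)$. So $F_Z\in Q^{(i)}_\iota$.
\end{proof}

\pt{3.3} The map $\rho$ is a surjection of vector bundles over $X$. So it is open, and a splitting makes $X\times B$ a vector bundle over $T^*X$. We have $\pi\rho=\pr$. Consider the presheaf on $B$
$$N(\Omega):=K^\mu(\rho(X\times\Omega)).$$
For non-empty $\Omega$, the functor $R\Gamma(X,\cdot):\CP(X)\to\CP$ vanishes on $\CP_{\rho(X\times\Omega)}$ by (2.1.2). It therefore defines a morphism $r:N\to K_B$. On the other hand, any morphism $e:K^\mu\to\pi^*\omega$ has an {\it index} $I(e):N\to K_B$, namely the composition
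$$N(\Omega)\xrightarrow{\ \rho^*e\ }\Gamma(X\times\Omega,\pr^*\omega)\xrightarrow{\ \tr\ }\Gamma(\Omega,K_B).$$

\begin{thmc}
The map $I:\Map(K^\mu,\pi^*\omega)\to\Map(N,K_B)$ is an equivalence. Hence the morphisms $\ve^\mu:K^\mu\to\pi^*\omega$ equipped with a homotopy $I(\ve^\mu)\simeq r$ form a contractible space.
\end{thmc}

\begin{proof}
Let $M$ be the sheaf on $X\times B$ associated with $W\mapsto K^\mu(\rho(W))$; it is the pull-back of $K^\mu$ by $\rho$. There is a tautological morphism $N\to q_*M$, and $I$ is the composition
$$\Map(K^\mu,\pi^*\omega)\to\Map(M,\pr^*\omega)\to\Map(q_*M,K_B)\to\Map(N,K_B).$$
The first arrow is an equivalence by 1.2(v), and the second by 1.2(iv). For the third, it suffices by 1.2(i) to show that $N_f\iso(q_*M)_f$ for every $f\in B$.

By (3.1.1) and the compactness of $X$, we have $N_f=K^\mu(df(X))$. By (3.1.1) again, $M|_{X\times\{f\}}$ is the sheafification of the presheaf $U\mapsto K^\mu(df(U))$. By 1.2(iii), our arrow is the map from the global sections of this presheaf to those of its sheafification. It is an equivalence by 3.2 and 1.2(ii).
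\end{proof}

\pt{3.4} The result does not depend on $B$. If $B\subset B'$ are ample, then $N$, $r$ and $I(e)$ are the restrictions to $B$ of their counterparts on $B'$, by (3.1.1) and base change. So the contractible space for $B'$ maps to the one for $B$. These spaces form an inverse system over the directed set of ample spaces. Its limit is contractible, and defines $\ve^\mu$ canonically.

Finally, $N_0=K(X)$, since only the zero complex has micro-support disjoint from the zero section. The stalk at $0\in B$ of the homotopy $I(\ve^\mu)\simeq r$ is a homotopy
\begin{equation}
\tr\circ\ve\simeq R\Gamma.\tag{3.4.1}
\end{equation}
This proves the theorem of 0.1, except for its last sentence, which we check next.

\head{4. The $\ve$-factorization and the characteristic cycle}

\pt{4.1} By (3.1.1), $\ve^\mu$ gives maps $K^\mu(S)\to\Gamma(S,\pi^*\omega|_S)$, natural in the subset $S\subset T^*X$. For open $V\subset X$ let $K_c(V):=K^\dagger(\pi^{-1}(X\sm V))$; this is the $K$-spectrum of complexes with support in $V$. Take the fibers of the restriction maps from $T^*X$ to $\pi^{-1}(X\sm V)$. We get
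\begin{equation}
K_c(V)\to\Gamma_c(V,\omega)=C(V,K),\tag{4.1.1}
\end{equation}
which is natural in $V$ and equals $\ve$ for $V=X$.

Beilinson defines his map $K(X)\to C(X,K)$ using a partition of $X$ into locally closed subanalytic sets $Z_\alpha$ and contractible sets $V_\alpha\supset Z_\alpha$. Extension by zero identifies $\bigoplus K(\CP(Z_\alpha))$ with $K(X)$. On the $\alpha$-th summand, his map is $R\Gamma_c$, followed by the inverse of $\tr:C(V_\alpha,K)\iso K$, followed by $C(V_\alpha,K)\to C(X,K)$. Take for $Z_\alpha$ the open simplices of a fine triangulation, and for $V_\alpha$ open balls containing $\bar Z_\alpha$. By (4.1.1), our $\ve$ factors on the $\alpha$-th summand through $C(V_\alpha,K)$. By (3.4.1), its composition with $\tr$ there is $R\Gamma_c$. This identifies the two maps, together with their homotopies $\tr\circ\ve\simeq R\Gamma$. The identification is compatible with refinement, since (4.1.1) is natural in $V$. The proof of the theorem is complete.

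In \cite{B} 4.2 the theorem is stated on the conic topology of $T^*X$. The target there is a fibrant resolution $F^\mu$ of the presheaf $E\mapsto C(X,X\sm\pi(E);K)$. This is our sheaf $E\mapsto\Gamma(E,\pi^*\omega)$ restricted to conic $E$. Indeed, the conic topology has a base of sets $U\times\Lambda$ with $\Lambda$ a convex open cone, and $\Gamma(U\times\Lambda,\pi^*\omega)=\Gamma(U,\omega)$, so the stalks agree by 1.2(iv). The assertion in loc.~cit.\ is that
$$K^\dagger\to K(X)_{T^*X}\xrightarrow{\ \ve\ }C(X,K)_{T^*X}\to F^\mu$$
naturally factors through a trivial presheaf. A morphism out of a constant presheaf is determined by its value on $T^*X$. So this composition is $K^\dagger\to K(X)_{T^*X}\to K^\mu\xrightarrow{\ve^\mu}\pi^*\omega$, which factors through zero by the definition of $K^\mu$.

\pt{4.2} Let $Y\subset X$ be closed, and let $\nu$ be a continuous 1-form on $X\sm Y$. For open $U\supset Y$, let $\CP(U)^\nu$ consist of the locally $\CP$-constructible complexes on $U$ whose micro-support misses the graph of $\nu$. Put $K^\nu(\tilde Y):=\colim_UK(\CP(U)^\nu)$.

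\begin{cor}[\cite{B} 3.7]
There is a natural morphism $\ve_{\nu Y}:K^\nu(\tilde Y)\to K$, depending only on the germ of $\nu$ along $Y$, whose composition with $K(\CP(X)^\nu)\to K^\nu(\tilde Y)$ is naturally homotopic to $R\Gamma$. If $Y$ is a finite disjoint union of closed sets $Y_\alpha$, then $\ve_{\nu Y}=\sum\ve_{\nu Y_\alpha}$.
\end{cor}

\begin{proof}
For open $U\supset Y$, the morphism $\ve^\mu$ gives a commutative square
$$\begin{matrix}K^\mu(\pi^{-1}U)&\to&\Gamma(U,\omega)\\ \downarrow&&\downarrow\\ K^\mu(\nu(U\sm Y))&\to&\Gamma(U\sm Y,\omega).\end{matrix}$$
Taking vertical fibers, we get
$$L(U):=\Cone\big(K^\dagger(\pi^{-1}U)\to K^\dagger(\nu(U\sm Y))\big)\to\Gamma_Y(X,\omega)\xrightarrow{\ \tr\ }K.$$
For $U=X$ the source is $K(\CP(X)^\nu)$, and the map is $R\Gamma$ by (3.4.1). We claim that passing to germs identifies $\colim_UL(U)$ with $K^\nu(\tilde Y)$; this defines $\ve_{\nu Y}$.

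Let $\CG:=\bigcup_U\CP_{\nu(U\sm Y)}$. For a closed subanalytic neighborhood $T$ of $Y$, let $\CG^T$ and $\CG_T$ consist of the objects of $\CG$ whose stalks vanish on $T$ and off $T$, respectively. Additivity for $F_{X\sm T}\to F\to F_T$ shows that $K(\CG^T)\to K(\CG)\to K(\CG_T)$ is a split cofiber sequence. As $T$ shrinks, the $\CG^T$ exhaust $\bigcup_U\CP_{\pi^{-1}U}$. The colimit of the $\CG_T$ under restriction is the category of germs $\colim\CP(U)^\nu$, because closed subanalytic neighborhoods and open neighborhoods of $Y$ are mutually cofinal. The claim follows from 1.1(i).

For the last assertion take $U=\bigsqcup U_\alpha$ with $U_\alpha\supset Y_\alpha$. Our square maps to the analogous square for each $(Y_\alpha,U_\alpha)$, and $\Gamma_Y(X,\omega)=\bigoplus\Gamma_{Y_\alpha}(X,\omega)$.
\end{proof}

This is 0.1(a). If $R$ is commutative and $\CP$ consists of perfect complexes, taking determinants gives the $\ve$-factorization
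$$\det R\Gamma(X,F)\iso\bigotimes_\alpha\det\ve_{\nu Y_\alpha}(F).$$

{\it Remarks.} (i) The graph of $\nu$ may be replaced by an open set $E\subset T^*(X\sm Y)$ with non-empty convex fibers. The proof is the same, since $\Gamma(E\cap\pi^{-1}U,\pi^*\omega)=\Gamma(U\sm Y,\omega)$. Taking for $E$ the interior of a field of dual cones, we get the version in \cite{B} 3.5.

(ii) The morphism $\ve_{\nu Y}$ does not depend on the part of $X$ outside a given neighborhood $U$ of $Y$. Indeed, in the proof one may use only complexes supported on a fixed compact subanalytic neighborhood $T\subset U$ of $Y$. The functors $F\mapsto F_Z$ preserve these complexes, so 3.2 and 3.3 apply to them. For this, $B$ need only separate the points of $T$, and $\rho$ need only be surjective over a neighborhood of $T$. So we can take $B$ to consist of functions with compact support in $U$. As in 3.4, the restriction of $\ve^\mu$ to these complexes is then the unique solution of $I(e)\simeq r$, and this equation involves only $U$.

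\pt{4.3} Let $S\subset T^*X$ be closed and conic. Taking the fibers of restriction to $T^*X\sm S$, we get
$$\ve^\dagger:K(\{F\in\CP(X):SS(F)\subset S\})\to\Gamma_S(T^*X,\pi^*\omega).$$
So each $F$ has a $K$-valued cycle $\ve^\dagger(F)$ supported on $SS(F)$. By (3.4.1), its pull-back by the zero section has trace $[R\Gamma(X,F)]$.

Suppose now that $R$ is a field and $\CP$ consists of perfect complexes. The map $K\to K_0(R)=\mathbb Z$ sends $\ve^\dagger(F)$ to an integral Lagrangian cycle (\cite{KS} 9.3). Such a cycle is determined by its local intersection numbers with graphs of differentials, since transversal graphs detect the multiplicities. Let $f$ be analytic near $x$, with $f(x)=0$, and suppose that $df_y\notin SS(F)$ for $y\neq x$ near $x$. For the characteristic cycle $CC(F)$, the intersection number at $x$ is the Euler characteristic of $(R\Gamma_{f\ge0}F)_x$ (\cite{K}; \cite{KS} 9.5.6). For our cycle it is, by construction, the class of $\ve_{df,\{x\}}(F)$. So the next lemma shows that the two cycles coincide, which completes 0.1(b).

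\begin{lem}
In this situation $\ve_{df,\{x\}}(F)\simeq[(R\Gamma_{f\ge0}F)_x]$.
\end{lem}

\begin{proof}
Using a piecewise polynomial bump function, extend $f$ from a neighborhood of $x$ to a subanalytic $C^1$-function on $X$. Let $\psi\ge0$ be another such bump function, with small support, equal to a positive constant near $x$. After multiplying $\psi$ by a small constant, the segments $[d(f-\psi),d(f+\psi)]$ miss $SS(F)$ over $\mathrm{supp}(\psi)\sm\{x\}$. The set $Z:=\{f-\psi\le0<f+\psi\}$ is a neighborhood of $x$ contained in $\mathrm{supp}(\psi)$. By 2.2, applied twice, $df$ avoids the micro-support of $G:=F_Z$ on all of $X\sm\{x\}$. So 4.2 gives
$$\ve_{df,\{x\}}(F)=\ve_{df,\{x\}}(G)\simeq[R\Gamma(X,G)].$$
By (2.1.1), $R\Gamma(\{f<c\},G)$ equals $R\Gamma(X,G)$ for $c>0$. It vanishes for $c<0$, hence also for $c=0$. Therefore $R\Gamma(X,G)=R\Gamma(\{f=0\},R\Gamma_{f\ge0}G)$. The restriction of $R\Gamma_{f\ge0}G$ to $\{f=0\}$ is supported at $x$, and its stalk there is $(R\Gamma_{f\ge0}F)_x$.
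\end{proof}

\end{document}
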